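# A short proof of the large- and small-deviation limits of statistical sequence matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Wang, Wang, Bai and Hero determined the optimal tradeoff between the mismatch and false reject probabilities in statistical sequence matching, in both the large- and small-deviation regimes. We derive both theorems from one finite-sample proposition whose proof takes about a dozen lines. It bounds the reject probability in terms of finitely many ordinary log-likelihood ratios, which are exact sums of independent variables. The proof needs no reduction to type-based tests, no lower bounds on type-class probabilities, no typical sets and no Taylor expansions. We also show that the large-deviation formula needs a correction at the finitely many jumps of the exponent. Finally, under a nondegeneracy condition, we identify the small-deviation remainder as $(\log n)/(2n)+O(1/n)$.

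## 1. The problem and the theorems

### The model

We use the model of [1] in more compact notation. Logarithms are natural.

Let $\mathcal X$ be a finite alphabet with at least two letters. Two databases of sequences are indexed by disjoint sets $J_1,J_2$ of sizes $M_1,M_2$. Fix $\alpha>0$, and put $w_v=\alpha$ for $v\in J_1$ and $w_v=1$ for $v\in J_2$. Sequence $v$ has length $n_v=w_vn$. As in [1], these lengths are taken to be integers.

Let $\Theta$ be the set of tuples $\omega=(\omega_v)_{v\in J_1\cup J_2}$ of distributions on $\mathcal X$. Under $P_\omega$, the sequences are independent and sequence $v$ is i.i.d. with law $\omega_v$. We write $z=(z_{v,k})$ for the data and $\hat z\in\Theta$ for its tuple of empirical distributions.

A *hypothesis* $t$ is a set of $K$ disjoint pairs $(i,j)\in J_1\times J_2$. There are $T=\binom{M_1}{K}\binom{M_2}{K}K!$ hypotheses, and we exclude the trivial case $T=1$. Hypothesis $t$ says that the parameter lies in
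$$\mathcal P_t=\{\eta\in\Theta:\ \text{for all }(i,j)\in J_1\times J_2,\ \ \eta_i=\eta_j\iff(i,j)\in t\}.$$

A *test* $\phi$ maps the data to a hypothesis or to the reject symbol $\mathrm r$. Fix a true hypothesis $l$ and a true parameter $\theta\in\mathcal P_l$. The worst-case mismatch probability and the false reject probability are
$$\beta(\phi)=\max_t\sup_{\eta\in\mathcal P_t}P_\eta(\phi\notin\{t,\mathrm r\}),\qquad \zeta(\phi)=P_\theta(\phi=\mathrm r).$$
The quantities to be determined are
$$E_n^*(\lambda)=-\tfrac1n\log\inf\{\zeta(\phi):\beta(\phi)\le e^{-n\lambda}\},$$
$$\lambda_n^*(\varepsilon)=-\tfrac1n\log\inf\{\beta(\phi):\zeta(\phi)\le\varepsilon\}.$$

### The limiting quantities

For tuples, put $D(\omega\|\eta)=\sum_vw_vD(\omega_v\|\eta_v)$, a weighted sum of relative entropies.

The *pooled* tuple $\omega^t$ is obtained from $\omega$ by replacing both $\omega_i$ and $\omega_j$ with $(\alpha\omega_i+\omega_j)/(1+\alpha)$, for each $(i,j)\in t$. Define
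$$G_t(\omega)=D(\omega\|\omega^t),\qquad h(\omega)=\min_{s\ne t}\max\{G_s(\omega),G_t(\omega)\},$$
$$F(\lambda)=\min\{D(\omega\|\theta):h(\omega)\le\lambda\}\in[0,\infty].$$
Thus $G_t$ is the sum of the generalized Jensen–Shannon divergences over the pairs of $t$, and $h$ is the second smallest of the $G_t$.

Next put
$$\Lambda=\min_{t\ne l}G_t(\theta)>0,\qquad I=\{t:G_t(\theta)=\Lambda\}.$$
Let $f_{t,v}=\log(\theta_v/\theta^t_v)$, a function on the support of $\theta_v$. Let $(W_t)_{t\in I}$ be a centered Gaussian vector with covariance
$$V_{st}=\sum_vw_v\operatorname{Cov}_{\theta_v}(f_{s,v},f_{t,v}).$$
For $0<\varepsilon<1$, set
$$\nu=\inf\{x:\Pr(\max\nolimits_{t\in I}W_t\le x)\ge1-\varepsilon\}.$$
In [1], $F,\Lambda,I,V,\nu$ are called $F_l,\Lambda_l,\mathcal I_l,\mathbf V^l,\nu_l^*$. For $(i,j)\in t$, the functions $f_{t,i},f_{t,j}$ are the information densities $\imath_1,\imath_2$ of [1].

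### The theorems

**Theorem A** (large deviations; [1, Theorem 2]). *For every $\lambda\ge0$,*
$$F(\lambda)\le\liminf_{n\to\infty}E_n^*(\lambda)\le\limsup_{n\to\infty}E_n^*(\lambda)\le F(\lambda-),$$
*where $F(\lambda-)$ is the left limit and $F(0-)=\infty$. Hence $E_n^*(\lambda)\to F(\lambda)$ unless $F$ jumps at $\lambda$.*

*There are at most $\binom T2$ jumps. If some letter has positive probability under every $\theta_v$, then $E_n^*(\lambda)\to F(\lambda)$ for every $\lambda>0$.*

In [1] the limit is asserted for all $\lambda\ge0$. The exception at jumps is necessary: Section 7 gives counterexamples at $\lambda=0$ and at a positive jump. The proof in [1] invokes continuity of $F$, so it does not cover these points either.

**Theorem B** (small deviations; [1, Theorem 3]). *For every $\varepsilon\in(0,1)$,*
$$\lambda_n^*(\varepsilon)=\Lambda-\frac{\nu}{\sqrt n}+O\Big(\frac{\log n}{n}\Big).$$

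No assumption is made on the supports, the size of $I$, or the rank of $V$.

As in [1], the lower bounds in both theorems are attained by Unnikrishnan's generalized likelihood ratio test with a suitable threshold $\gamma$:
$$\phi_\gamma(z)=\begin{cases}\mathrm r&\text{if }nh(\hat z)\le\gamma,\\ \text{a minimizer of }t\mapsto G_t(\hat z)&\text{otherwise.}\end{cases}$$

Our method also gives the following sharpening, which is not needed for Theorems A and B.

**Theorem C.** *If $V_{tt}>0$ for all $t\in I$, then*
$$\lambda_n^*(\varepsilon)=\Lambda-\frac{\nu}{\sqrt n}+\frac{\log n}{2n}+O\Big(\frac1n\Big).$$
*The condition holds whenever some letter has positive probability under every $\theta_v$.*

## 2. Previous work and what is new

Gutman [2] introduced this optimality criterion for classification, the case $M_2=K=1$. Zhou, Tan and Motani [3] obtained the second-order term for classification when $|I|=1$. Unnikrishnan [4] introduced the matching problem and proved first-order optimality of his test.

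Theorems A and B are due to Zhou, Wang, Wang, Bai and Hero [1]. That paper also bounds the errors of one particular algorithm for unknown $K$, which we do not treat.

Later papers study sequential tests [5] and low-complexity tests [6]. For two-sample testing, [7] gives streamlined first-order proofs and [8] gives second-order results. Both concern a different regime, in which the uniformly controlled error is held constant. We know of no proof of Theorems A and B other than the one in [1, Section V and Appendices C and E].

The new step is to work with the likelihood ratios $P_\omega/P_{\omega^t}$ instead of the nonlinear scores $G_t(\hat z)$. These ratios bound the reject probability of every test from below, and that of $\phi_\gamma$ from above, for every $n$ and every $\omega$. The table shows what this removes.

| Step in [1] | Replacement here |
|---|---|
| Reduction to type-based tests and a converse for such tests (Lemmas 3–5) | One union bound |
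| Lower bounds on type-class probabilities and passage from types to distributions | The law of large numbers and data processing |
| Typical sets and Taylor expansions of the scores, in both directions | The one-line inequality (5), needed only for achievability |
| Bounding the probability that the true hypothesis does not have the best score | The identity $\theta^l=\theta$ |
| Berry–Esseen theorem for non-identically distributed vectors | Its i.i.d. version |

Theorem C and the correction at jumps also appear to be new.

The individual tools are classical. The change of measure in part (a) of the Proposition is the information-spectrum argument of Verdú and Han [9]. We combine it with the observation, used in [1–4], that a test cannot output both of two plausible hypotheses. Passing through an auxiliary distribution to bound an error exponent is standard [10]. Identity (1) is also used in [1, 3]. The likelihood ratio against the pooled distribution appears as an e-variable in the work of Turner, Ly and Grünwald [11].

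The term $\frac12\log n$ for two simple hypotheses is due to Strassen [12]; see Huang and Moulin [13] for finitely many alternatives.

## 3. A finite-sample proposition

### Elementary facts

Let $\Theta_t=\{\eta\in\Theta:\eta_i=\eta_j\text{ for all }(i,j)\in t\}$, so that $\omega^t\in\Theta_t$ for every $\omega$.

A small perturbation removes any unwanted equalities, so $\mathcal P_t$ is dense in $\Theta_t$. This remains true if the distributions within each database are required to be distinct. Probabilities are continuous in $\eta$, so we may replace $\mathcal P_t$ by $\Theta_t$ in the definition of $\beta$.

Pooling has two properties:
$$D(\omega\|\eta)=G_t(\omega)+D(\omega^t\|\eta)\qquad(\eta\in\Theta_t),\tag{1}$$
$$D(\omega^t\|\eta^t)\le D(\omega\|\eta)\qquad(\eta\in\Theta).\tag{2}$$
For (1), split $\log(\omega_v/\eta_v)=\log(\omega_v/\omega_v^t)+\log(\omega_v^t/\eta_v)$. The last term is the same for both members of a pair $(i,j)\in t$, and pooling preserves $\alpha\omega_i+\omega_j$. If either side of (1) is infinite, so is the other. Inequality (2) is joint convexity of relative entropy, applied to each pair.

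Writing out the product gives
$$P_\eta(z)=P_{\hat z}(z)\,e^{-nD(\hat z\|\eta)}.\tag{3}$$
In particular $P_\eta(\hat z=\omega)\le e^{-nD(\omega\|\eta)}$. The tuple $\hat z$ takes at most $C_n=\prod_v(n_v+1)^{|\mathcal X|}$ values, so
$$P_\eta\big(D(\hat z\|\eta)\ge a\big)\le C_ne^{-na}.\tag{4}$$
Note that $\log C_n=O(\log n)$.

### The proposition

For $z$ with $P_\omega(z)>0$, we also have $P_{\omega^t}(z)>0$, and we define
$$\ell_t^\omega(z)=\log\frac{P_\omega(z)}{P_{\omega^t}(z)},\qquad L^\omega=\min_{s\ne t}\max\{\ell_s^\omega,\ell_t^\omega\}.$$
Under $P_\omega$, each $\ell_t^\omega$ is a sum of independent bounded variables, with mean $nG_t(\omega)$ and variance $O(n)$.

**Proposition.** *Let $\omega\in\Theta$ and $\gamma\in\mathbb R$.*

*(a) Every test $\phi$ satisfies*
$$P_\omega(\phi=\mathrm r)\ge P_\omega(L^\omega\le\gamma)-Te^\gamma\beta(\phi).$$

*(b) The test $\phi_\gamma$ satisfies*
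$$P_\omega(\phi_\gamma=\mathrm r)\le P_\omega(L^\omega\le\gamma),\qquad\beta(\phi_\gamma)\le C_ne^{-\gamma}.$$

*Proof.* (a) If $L^\omega\le\gamma$, then two hypotheses $t$ have $\ell_t^\omega\le\gamma$, and $\phi$ cannot output both. Therefore
$$\begin{aligned}P_\omega(L^\omega\le\gamma,\ \phi\ne\mathrm r)&\le\sum_tP_\omega\big(\ell_t^\omega\le\gamma,\ \phi\notin\{t,\mathrm r\}\big)\\&\le e^\gamma\sum_tP_{\omega^t}\big(\phi\notin\{t,\mathrm r\}\big)\le Te^\gamma\beta(\phi).\end{aligned}$$

(b) Suppose $P_\omega(z)>0$. By (3), (1) and (2), in that order,
$$\begin{aligned}\tfrac1n\ell_t^\omega(z)&=D(\hat z\|\omega^t)-D(\hat z\|\omega)\\&=G_t(\hat z)+D(\hat z^t\|\omega^t)-D(\hat z\|\omega)\le G_t(\hat z).\end{aligned}\tag{5}$$
Hence $L^\omega\le nh(\hat z)$, which gives the first bound.

If $\phi_\gamma(z)\notin\{t,\mathrm r\}$, then $G_t(\hat z)\ge h(\hat z)>\gamma/n$. By (1), $D(\hat z\|\eta)>\gamma/n$ for every $\eta\in\Theta_t$. Now (4) gives the second bound. ∎

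## 4. Proof of Theorem A

**Continuity of $F$.** Each $G_t$ is continuous, being a difference of weighted sums of entropies. It is convex, because pooling is linear and relative entropy is jointly convex.

The function $F$ is nonincreasing. It is also right-continuous. Indeed, if $\lambda_k\downarrow\lambda$, then minimizers for $F(\lambda_k)$ have a limit point $\omega$ with $h(\omega)\le\lambda$, and $D(\cdot\|\theta)$ is lower semicontinuous.

Moreover, $F$ is the minimum of the $\binom T2$ functions
$$F_{st}(\lambda)=\inf\{D(\omega\|\theta):G_s(\omega)\le\lambda,\ G_t(\omega)\le\lambda\},\qquad s\ne t.$$
Each $F_{st}:\mathbb R\to[0,\infty]$ is convex and nonincreasing. It is therefore continuous except at the left endpoint of the half-line on which it is finite. So $F$ has at most $\binom T2$ jumps.

If a letter $x$ lies in every support, take each $\omega_v$ to be the point mass at $x$. This shows that $F_{st}(0)<\infty$, so every such endpoint is $0$.

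**Lower bound.** Take $\gamma=n\lambda+\log C_n$. By part (b), $\beta(\phi_\gamma)\le e^{-n\lambda}$. If $\phi_\gamma$ rejects, then $h(\hat z)\le\gamma/n$, and so $D(\hat z\|\theta)\ge F(\gamma/n)$. By (4) and right-continuity,
$$E_n^*(\lambda)\ge F(\gamma/n)-\tfrac1n\log C_n\longrightarrow F(\lambda).$$

**Upper bound.** If $F(\lambda-)=\infty$, there is nothing to prove. Otherwise take $\lambda'<\lambda$ with $F(\lambda')<\infty$, and let $\omega$ attain $F(\lambda')$. Consider any sequence of tests with $\beta(\phi)\le e^{-n\lambda}$.

By the law of large numbers, $L^\omega/n\to h(\omega)\le\lambda'$ in $P_\omega$-probability. Part (a) with $\gamma=n(\lambda+\lambda')/2$ therefore gives $P_\omega(\phi=\mathrm r)\to1$.

The relative entropy of $P_\omega$ from $P_\theta$ is $nD(\omega\|\theta)=nF(\lambda')$. Data processing for the event $\{\phi=\mathrm r\}$ gives
$$nF(\lambda')\ge P_\omega(\phi=\mathrm r)\log\frac1{\zeta(\phi)}-\log2.$$
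Hence $\limsup_nE_n^*(\lambda)\le F(\lambda')$. Let $\lambda'\uparrow\lambda$. ∎

## 5. Proof of Theorem B

We use two classical facts about the standard Gaussian measure $\mu$ on $\mathbb R^d$.

* **Berry–Esseen theorem** [14]. Let $\xi_1,\dots,\xi_m$ be i.i.d. centered vectors in $\mathbb R^d$ with identity covariance. For every convex Borel set $A$,
$$\Big|\Pr\Big(m^{-1/2}\sum_k\xi_k\in A\Big)-\mu(A)\Big|\le c_d\,\mathbb E|\xi_1|^3\,m^{-1/2},$$
where $c_d$ depends only on $d$.
* **Log-concavity** [15]. For convex Borel sets $A,A'$ and $0<a<1$,
$$\mu\big(aA+(1-a)A'\big)\ge\mu(A)^a\mu(A')^{1-a}.$$

A centered vector with nonzero covariance is a linear image of one with identity covariance, and linear preimages of convex sets are convex. So log-concavity holds for every centered Gaussian law, singular or not. Likewise, the $O(m^{-1/2})$ bound holds for every fixed bounded centered law, compared with the Gaussian of the same covariance. Both statements are trivial for zero covariance.

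From now on $\omega=\theta$ in the Proposition, and we write $\ell_t$ and $L$ for $\ell_t^\theta$ and $L^\theta$. Thus
$$\ell_t=\sum_v\sum_{k=1}^{n_v}f_{t,v}(z_{v,k}).$$
It remains only to locate the $\varepsilon$-quantile of $L$.

**Lemma.** *There is a constant $B$ such that, for large $n$, the numbers $\gamma_\pm=n\Lambda-\nu\sqrt n\pm B$ satisfy*
$$P_\theta(L\le\gamma_-)\le\varepsilon-n^{-1/2},\qquad P_\theta(L\le\gamma_+)\ge\varepsilon+n^{-1/2}.$$

*Proof.* Since $\theta^l=\theta$, we have $\ell_l=0$. So for $\gamma\ge0$,
$$L>\gamma\iff\ell_t>\gamma\ \text{ for all }t\ne l.\tag{6}$$
Take $\gamma=n\Lambda-x\sqrt n$ with $|x-\nu|\le1$. If $t\notin I\cup\{l\}$, then $G_t(\theta)>\Lambda$, and Chebyshev's inequality gives $P_\theta(\ell_t\le\gamma)=O(1/n)$.

The vector $(n\Lambda-\ell_t)_{t\in I}$ is centered and has covariance $nV$. It is the sum of two independent sums of bounded centered i.i.d. vectors, one for each database. Apply Berry–Esseen to each sum in turn, conditioning on the other; this is legitimate because translates of convex sets are convex. With $H(x)=\Pr(\max_{t\in I}W_t<x)$, we obtain
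$$P_\theta(L>n\Lambda-x\sqrt n)=H(x)+O(n^{-1/2}),\tag{7}$$
uniformly for $|x-\nu|\le1$.

By log-concavity, $g=\log(H/(1-\varepsilon))$ is concave, with values in $[-\infty,\infty)$. It is negative to the left of $\nu$ and nonnegative to the right. Choose $b\ge\nu+1$ with $g(b)>0$. Concavity gives
$$g(x)\ge g(b)\,\frac{x-y}{b-y}\qquad(\nu<y<x\le b),$$
and the reverse inequality for $x<y<\nu$. Let $y\to\nu$ and put $\kappa=g(b)/(b-\nu)>0$. For $0<u\le1$ we get
$$H(\nu+u)\ge(1-\varepsilon)e^{\kappa u},\qquad H(\nu-u)\le(1-\varepsilon)e^{-\kappa u}.$$
Now take $x=\nu\pm B/\sqrt n$ in (7), with $B$ a sufficiently large constant. ∎

*Proof of Theorem B.* By part (b) and the Lemma,
$$\zeta(\phi_{\gamma_-})\le\varepsilon,\qquad\beta(\phi_{\gamma_-})\le C_ne^{-\gamma_-}.$$
By part (a) and the Lemma, every test with $\zeta(\phi)\le\varepsilon$ has $Te^{\gamma_+}\beta(\phi)\ge n^{-1/2}$. Hence
$$\gamma_--\log C_n\ \le\ n\lambda_n^*(\varepsilon)\ \le\ \gamma_++\tfrac12\log n+\log T.\tag{8}$$
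Both bounds equal $n\Lambda-\nu\sqrt n+O(\log n)$. ∎

This completes the proofs of the two theorems of [1].

## 6. The exact remainder: proof of Theorem C

The upper bound is already in (8). For the lower bound we construct a test with $\zeta\le\varepsilon$ and $\beta=O(n^{-1/2}e^{-\gamma_-})$. This test depends on $\theta$, as the definition of $\lambda_n^*$ permits. We do not claim that $\phi_\gamma$ attains the third term.

**The test.** Write $\omega\ll\theta$ if each $\omega_v$ is supported within the support of $\theta_v$. For such $\omega$, put $m_t(\omega)=\sum_vw_v\mathbb E_{\omega_v}f_{t,v}$. Then $\ell_t=nm_t(\hat z)$ and $m_t(\theta)=G_t(\theta)$.

By continuity, there are $\delta,c>0$ such that every $\omega\ll\theta$ with Euclidean distance $\|\omega-\theta\|\le2\delta$ satisfies
$$m_t(\omega)\ge\Lambda+c\quad(t\notin I\cup\{l\}),\qquad\max_v\operatorname{Var}_{\omega_v}f_{t,v}\ge c\quad(t\in I).\tag{9}$$
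Let the test output $l$ on
$$A=\{z:\ P_\theta(z)>0,\ \|\hat z-\theta\|\le\delta,\ L(z)>\gamma_-\}$$
and reject elsewhere. By the Lemma and Chebyshev's inequality,
$$\zeta\le\varepsilon-n^{-1/2}+O(1/n)\le\varepsilon$$
for large $n$. It remains to bound $P_\eta(A)$ uniformly over $t\ne l$ and $\eta\in\Theta_t$. By continuity we may assume that every $\eta_v$ is strictly positive.

**Tilting.** On the support of $\theta_v$, define the distribution $\omega_v=\eta_ve^{f_{t,v}}/a_v$, where $a_v>0$ is the normalizing constant.

If $v$ belongs to no pair of $t$, then $f_{t,v}=0$ and $a_v\le1$. If $(i,j)\in t$, then $\eta_i=\eta_j$ and $\theta_i^t=\theta_j^t$, so
$$\alpha a_i+a_j=\sum_{x:\,\theta_i^t(x)>0}\eta_i(x)\,\frac{\alpha\theta_i(x)+\theta_j(x)}{\theta_i^t(x)}\le1+\alpha.$$
The weighted AM–GM inequality gives $a_i^\alpha a_j\le1$. Thus $\prod_va_v^{n_v}\le1$, which is the e-variable property of [11]. Consequently
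$$P_\eta(A)=\Big(\prod_va_v^{n_v}\Big)\mathbb E_\omega[e^{-\ell_t}\mathbf 1_A]\le\mathbb E_\omega[e^{-\ell_t}\mathbf 1_A].$$

**Three cases.** By (6), $\ell_t>\gamma_-$ on $A$. All constants below are independent of $\eta$.

1. If $t\notin I$, then (9) gives $\ell_t\ge n(\Lambda+c)$ on $A$. So $P_\eta(A)\le e^{-n(\Lambda+c)}$.

2. If $\|\omega-\theta\|>2\delta$, then Chebyshev's inequality gives $P_\omega(A)\le P_\omega(\|\hat z-\omega\|>\delta)=O(1/n)$. So $P_\eta(A)=O(e^{-\gamma_-}/n)$.

3. Otherwise, (9) gives an index $v$ with $\operatorname{Var}_{\omega_v}f_{t,v}\ge c$. Condition on the other sequences and apply the one-dimensional Berry–Esseen theorem to sequence $v$. Since $f_{t,v}$ is bounded, this gives $P_\omega(y<\ell_t\le y+1)=O(n^{-1/2})$ uniformly in $y$. Summing over unit intervals, as in [16, Lemma 47], we get
$$P_\eta(A)\le O(n^{-1/2})\sum_{k\ge0}e^{-\gamma_--k}=O(n^{-1/2}e^{-\gamma_-}).$$

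In every case $P_\eta(A)=O(n^{-1/2}e^{-\gamma_-})$. Therefore $n\lambda_n^*(\varepsilon)\ge\gamma_-+\frac12\log n-O(1)$, as required.

**The variance condition.** Suppose a letter $x$ lies in every support. Let $t\ne l$, and choose $(i,j)\in t\setminus l$, so that $\theta_i\ne\theta_j$.

If $V_{tt}=0$, then $f_{t,i}$ and $f_{t,j}$ are constant. They equal their means $D(\theta_i\|\theta_i^t)$ and $D(\theta_j\|\theta_j^t)$, which are positive. Then $\theta_i(x)$ and $\theta_j(x)$ both exceed their weighted average, which is impossible. ∎

## 7. Why jumps must be excepted in Theorem A

**At $\lambda=0$.** The constraint $\beta\le1$ is vacuous, and a constant test never rejects. Hence $E_n^*(0)=\infty$. But $F(0)<\infty$ whenever the supports share a letter. For such $\theta$, the formula $E_n^*(\lambda)\to F(\lambda)$ therefore holds exactly when $\lambda>0$.

**At a positive jump.** Take $M_1=2$ and $M_2=K=1$. Let $\theta$ consist of the point masses at $0$ and $1$ in the first database, and the point mass at $0$ in the second. Then $D(\omega\|\theta)$ is finite only for $\omega=\theta$. So $F=\infty$ on $[0,\Lambda)$ and $F(\Lambda)=0$.

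Under $P_\theta$ there is only one possible data point $z_0$. The test that outputs $l$ at $z_0$ and rejects elsewhere has $\zeta=0$. For the other hypothesis $t$ and any $\eta\in\Theta_t$, (3) and (1) give
$$P_\eta(z_0)=e^{-nD(\theta\|\eta)}\le e^{-n\Lambda}.$$
Thus $E_n^*(\Lambda)=\infty$ for every $n$, although $F(\Lambda)=0$.
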